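\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\A}{\mathcal A}
\newcommand{\CL}{\mathcal L}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\ul}{\underline}
\newcommand{\Mb}[1]{\overline{M_{0,#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{The Galois group of Bethe vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rybnikov identified the monodromy of Bethe vectors of the $\fsl_2$ Gaudin model along real configurations with the action of the cactus group on crystals. This monodromy is a subgroup of the Galois group of the Bethe Ansatz equations. We compute the whole Galois group. For $\fsl_2$ and arbitrary highest weights, it is the full symmetric group on the Bethe vectors of each weight. If there are at least four nontrivial tensor factors, it is the direct product of these symmetric groups. As a consequence, every Schubert problem of lines has full symmetric Galois group, as conjectured by Brooks, Mart\'in del Campo and Sottile. We also determine the Galois group on every multiplicity space of a tensor power of the vector representation of $\fsl_N$.
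\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bethe vectors.}
Let $\fg=\fsl_N$, and let $V_\la$ be the irreducible $\fg$-module of highest weight $\la$. Fix dominant weights $\ul\la=(\la_1,\dots,\la_n)$ and distinct complex numbers $\ul z=(z_1,\dots,z_n)$. Write $\Omega_{ij}$ for the Casimir tensor of the trace form, acting in the factors $i,j$ of $V_{\la_1}\otimes\dots\otimes V_{\la_n}$. The Gaudin Hamiltonians
$$H_i=\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j}$$
lie in the commutative Gaudin algebra $\A(\ul z)$ of \cite{FFR}, which preserves the space of singular vectors of each weight $\nu$.

Rybnikov \cite{R} extended the family $\A(\ul z)$ to the Deligne--Mumford space $\Mb{n+1}$ and proved that its spectrum on singular vectors is simple at all real points. The eigenlines, which we call \emph{Bethe lines}, therefore form a finite covering
$$B_{\ul\la}=\bigsqcup_\nu B_{\ul\la,\nu}$$
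of a Zariski open set $U\subset\Mb{n+1}$ containing the real locus. We use the same letters for the fibers. Let $G_{\ul\la}$ and $G_{\ul\la,\nu}$ be the monodromy groups of $B_{\ul\la}$ and $B_{\ul\la,\nu}$. They are the Galois groups of the joint eigenvalues of $\A(\ul z)$ over $\BC(\ul z)$. For $\fsl_2$ they are also the Galois groups of the Bethe Ansatz equations, whose solutions give all the eigenlines for generic $\ul z$ \cite{SV}.

\subsection{Cactus group and Galois group.}
The fundamental group of $\Mb{n+1}(\mathbb R)$ is the pure cactus group. The main theorem of \cite{R} says that for $\fsl_2$ it acts on $B_{\ul\la}$ as it does on the highest elements of the tensor product of crystals. This is a case of a conjecture of Etingof, later proved in type $A$ by White \cite{Wh} and in all types by Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW}.

These theorems describe a subgroup of $G_{\ul\la}$, and it can be a small one. For $\fsl_2$ and $n=3$ it has order at most two, however large the weights are. Understanding $G_{\ul\la}$ itself is the first of the motivations given in \cite{R}, where Saifullin's example $G_{(2,2,2),2}=S_3$ is recorded. The closest earlier results are the following.
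\begin{itemize}
\item For $\fsl_2$, the group $G_{\ul\la,\nu}$ is transitive. In the language of rational functions this is a theorem of Liu and Osserman \cite{LO}.
\item If all $V_{\la_i}$ are vector representations and the diagram of $\nu$ is neither a hook nor self-conjugate, the Galois group contains the alternating group. This is due to Liao and Rybnikov \cite{LR}. They also show that, for infinitely many diagrams, the cactus group gives only even permutations.
\end{itemize}

\subsection{Main results.}
For $\fsl_2$ we identify weights with nonnegative integers.

\begin{thm}\label{thmA}
Let $\fg=\fsl_2$. For all $n$, $\ul\la$ and $\nu$ we have $G_{\ul\la,\nu}=\Sym(B_{\ul\la,\nu})$.
\end{thm}

\begin{thm}\label{thmB}
Let $\fg=\fsl_2$, $n\ge4$ and $\la_1,\dots,\la_n>0$. Then $G_{\ul\la}=\prod_\nu\Sym(B_{\ul\la,\nu})$.
\end{thm}

So the weight is the only structure on Bethe lines that the Galois group respects. Theorem~\ref{thmB} is false for $n=3$, see \ref{three}.

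In higher rank there are further obstructions. For vector representations we find all of them. In this case the weights $\nu$ correspond to partitions $\mu$ of $n$ with at most $N$ rows, and the Bethe lines correspond to standard tableaux of shape $\mu$. Let $d$ be their number and $G_\mu$ the Galois group.

\begin{thm}\label{thmC}
Let $\fg=\fsl_N$ and let all $V_{\la_i}$ be the vector representation.
\begin{enumerate}
\item If $\mu$ is neither a hook nor self-conjugate, or if $\mu=(2,2)$, then $G_\mu=S_d$.
\item If $\mu\ne(2,2)$ is self-conjugate and not a hook, then $G_\mu$ is the Weyl group of type $D_{d/2}$. It consists of all even permutations commuting with transposition of tableaux.
\item If $\mu=(n-k,1^k)$ with $0<k<n-1$, then $G_\mu=S_{n-1}$, acting on $k$-element subsets.
\end{enumerate}
\end{thm}

\subsection{Schubert calculus.}
Brooks, Mart\'in del Campo and Sottile \cite{BMS} proved that the Galois group of any Schubert problem of lines in projective space contains the alternating group. They conjectured that it is the symmetric group.

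\begin{cor}
Every Schubert problem of lines has full symmetric Galois group.
\end{cor}

\begin{proof}
By \cite{BMS} we may assume that all the Schubert conditions are special, of codimensions $\la_1,\dots,\la_n,\nu$. Restrict the problem to flags osculating the rational normal curve. By Theorem~\ref{mtv} below, the restricted family is generically transverse and is the covering $B_{\ul\la,\nu}$. Its monodromy group is a subgroup of the Galois group of the problem, so Theorem~\ref{thmA} applies.
\end{proof}

\subsection{Methods.}
For four marked points the covering is a smooth plane curve, and its real structure forces the Galois group to be primitive. We find a transposition by locating a simple branch point $p$-adically. Combining a local calculation with a theorem on prime factors of consecutive integers is an idea that goes back to Schur's work on Galois groups of classical polynomials.

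For more points we degenerate to four, as in \cite{LO}, and in one case we use Goursat's lemma as in \cite{Va,BMS}. The difficulty is that on a boundary stratum many sheets branch at the same point. We show that these branch points move apart to first order as one leaves the stratum. This isolates single transpositions. Theorem~\ref{thmC} combines the same argument with the results of \cite{LR}.

\subsection{The paper is organized as follows.}
Section~\ref{s-cov} collects the facts we need about the covering. Section~\ref{s-four} treats four marked points. Section~\ref{s-split} describes the splitting of branch points. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{s-main}, and Theorem~\ref{thmC} in Section~\ref{s-vector}. Section~\ref{s-disc} lists what remains open.

\section{The covering of $\Mb{n+1}$}\label{s-cov}

\subsection{Notation.}
Put $m=n+1$. For $\fsl_2$ we set $\la_m=\nu$ and $e_i=\la_i+1$, and we identify the singular vectors of weight $\nu$ with
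$$W=(V_{\la_1}\otimes\dots\otimes V_{\la_m})^{\fg},\qquad d=\dim W.$$
The algebra $\A(\ul z)$ acts on $W$ through the $H_i$. A M\"obius transformation changes $\sum H_i\,dz_i$ by a scalar form. Hence all $m$ points play the same role, and any of them can be placed at $\infty$. A point of weight $0$ can be forgotten.

For a set $I$ of indices, $C_I$ is the Casimir operator of the diagonal action on the factors in $I$. Its eigenvalue on $V_\alpha$ is $\alpha(\alpha+2)/2$. We put $\Omega_{ii}=C_i$ and $\Omega_{iI}=\sum_{j\in I}\Omega_{ij}$. We write $D_I\subset\Mb m$ for the divisor where the points of $I$ lie on a separate component, called the \emph{bubble}.

\begin{thm}[{\cite[Section 3]{R}}]\label{ryb}
For $\fg=\fsl_N$ the family $\A(\ul z)$ extends to $\Mb m$ and has simple spectrum at the real points. At a point of $D_I$, $I\subset\{1,\dots,n\}$, the algebra is generated by the Gaudin algebras of the two components. That of the bubble acts on the factors in $I$. For the other component, the node carries the diagonal action on these factors.
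\end{thm}

Thus for $\fsl_2$ the covering restricts to $D_I$ as a disjoint union, over the weights $\alpha$ at the node, of products of the coverings for the two components. The set $U$ where the spectrum is simple meets every closed stratum in a dense connected open subset. Monodromy along a stratum therefore gives a subgroup of the Galois group. Removing a proper subvariety from $U$ does not change the monodromy group.

\begin{thm}[\cite{MTV}]\label{mtv}
Let $\fg=\fsl_N$ and let the marked points be distinct. The spectrum of the image of $\A(\ul z)$ on the singular vectors of weight $\nu$ is isomorphic, as a scheme, to an intersection of Schubert varieties in a Grassmannian of $N$-dimensional spaces of polynomials. The Schubert conditions are given by the weights, and the flags by orders of vanishing at the marked points. The generators of $\A(\ul z)$ correspond to the coefficients of the differential operator whose kernel is the space of polynomials.
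\end{thm}

\subsection{Multiplicities for $\fsl_2$.}\label{CG}
We recall some consequences of the Clebsch--Gordan rule. The highest weights in a tensor product form a progression with difference $2$. If $\sum\la_i$ is even, then $d\ge1$ exactly when no weight exceeds the sum of the others. Moreover, $d\ge2$ exactly when at least four weights are positive and each weight is smaller than the sum of the others.

\begin{lem}\label{mult}
Suppose that $d\ge2$.
\begin{enumerate}
\item If $\la_i,\la_j>0$, then $C_{ij}$ has at least two eigenvalues on $W$.
\item If $\la_a,\la_b,\la_c>0$, then the product of the remaining factors contains some $V_\alpha$ such that $\dim(V_\alpha\otimes V_{\la_a}\otimes V_{\la_b}\otimes V_{\la_c})^{\fg}\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $l\le r$ be the ends of the progression for the remaining factors.

In (1), both this progression and that for $V_{\la_i}\otimes V_{\la_j}$ have at least two terms. The strict inequalities above give $l<\la_i+\la_j$ and $r>|\la_i-\la_j|$. So the two progressions share at least two terms.

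In (2), put $s=\la_a+\la_b+\la_c$ and $s'=\max(0,2\la_a-s,2\la_b-s,2\la_c-s)$. The suitable $\alpha$ are those with $s'<\alpha<s$ and $\alpha\equiv s\pmod 2$, and $s-2$ is one of them. Since $l<s$ and $r>s'$, one of them lies between $l$ and $r$.
\end{proof}

\section{Four marked points}\label{s-four}

\subsection{The spectral curve.}
Let $\fg=\fsl_2$, $m=4$ and $d\ge2$. Put $A=2C_{12}+1$ and $K=2(C_{23}-C_{13})$. Since $C_{12}+C_{13}+C_{23}$ is a scalar, the Gaudin algebra is generated by $A+tK$. Here $t$ is a real coordinate on $\Mb4=\BP^1$ which does not depend on the weights. The boundary points are $t=0,\pm1$.

The eigenvalues of $A$ are $x^2$, where $x$ runs in steps of $2$ from
$$x_-=\max(|e_1-e_2|,|e_3-e_4|)+1\quad\text{to}\quad x_+=\min(e_1+e_2,e_3+e_4)-1.$$
In an orthonormal eigenbasis of $A$, the matrix $K$ is symmetric and tridiagonal. Its entries are given by the classical three-term recursion for $6j$-symbols \cite{SG}:
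\begin{equation}\label{entries}
K_{xx}=a_x=\frac{\kappa}{x^2-1},\qquad K_{y-1,y+1}^2=b_y=\frac{Q(y^2)}{4y^2(y^2-1)},
\end{equation}
where
$$\kappa=(e_1^2-e_2^2)(e_3^2-e_4^2),\qquad Q(Y)=\prod_\pm\bigl(Y-(e_1\pm e_2)^2\bigr)\bigl(Y-(e_3\pm e_4)^2\bigr).$$
If $x_-=1$, then $\kappa=0$ and all $a_x$ are zero. Note that $Q(0)=\kappa^2$.

Let $\Gamma\subset\BP^2$ be the closure of the curve $\det(E-A-tK)=0$. Let $\Delta\in\mathbb Q[t]$ be the discriminant with respect to $E$. The spectrum is simple for all real $t$, including $\infty$. So $\Delta$ has degree $d(d-1)$ and no real roots.

\begin{prop}\label{smooth}
The curve $\Gamma$ is smooth.
\end{prop}

\begin{proof}
Only the points over $M_{0,4}$ are in question. Fix $z_1,z_2,z_3$ and put $k=1+\frac12\sum\la_i$. Let $\Sigma$ be the scheme of pairs $(\Lambda,z_4)$, where $\Lambda$ is a pencil of polynomials of degree at most $k$ which, for each $i$, has a member vanishing to order $e_i$ at $z_i$. The Wronskian has $2k-2=\sum\la_i$ zeros on $\BP^1$. So $\Lambda$ has no base points and defines a map $f:\BP^1\to\BP^1$, ramified exactly at the $z_i$ with indices $e_i$.

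Locally $\Sigma$ is given by $2k-2$ equations in $2k-1$ variables. Hence it is enough to show that its tangent spaces have dimension at most $1$. Let $(v,\dot z_4)$, with $v\in H^0(f^*T_{\BP^1})$, be a first-order deformation of $(f,z_4)$ preserving the ramification, and put $\dot z_1=\dot z_2=\dot z_3=0$. In local coordinates,
$$v=v(z_i)-\dot z_if'+O\bigl((z-z_i)^{e_i}\bigr).$$
If all four values $v(z_i)$ vanish, then $v/f'$ is a regular vector field on $\BP^1$ with three zeros. Then $v=0$ and $\dot z_4=0$. So these deformations form a space of dimension at most $4$. Dividing by the free action of $PGL_2$ on the target, we see that $\Sigma$ is a smooth curve.

By Theorem~\ref{mtv}, a coefficient of the differential operator defines a finite map $\Sigma\to\Gamma|_{M_{0,4}}$ which is an isomorphism on each fiber over $M_{0,4}$. It is therefore a surjective closed embedding. Since $\Gamma$ is reduced, it is an isomorphism.
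\end{proof}

It follows that $\Gamma$ is irreducible. It also follows that the order of $\Delta$ at $t_0$ is $d$ minus the number of distinct eigenvalues of $A+t_0K$, and that the monodromy around a simple root of $\Delta$ is a transposition.

\begin{prop}\label{primitive}
The monodromy group of $\Gamma$ over the $t$-line is primitive.
\end{prop}

\begin{proof}
Suppose there are blocks of size $k$ with $1<k<d$. For a generic point of $\Gamma$, let $\sigma_j$ be the $j$-th elementary symmetric function of the values of $E$ on its block. This function is locally bounded and is $O(|t|^j)$ at infinity. Since $\Gamma$ is a smooth plane curve, $\sigma_j$ is a polynomial of degree at most $j$ in $E$ and $t$. For generic $t$ it takes the same value at $k$ different values of $E$. So for $j<k$ it depends on $t$ only.

Now put $t=0$. The blocks are the sets of roots of $f(E)-c$, for one real polynomial $f$ of degree $k$ and several constants $c$. All these roots are real and simple. Hence $f$ has $k$ intervals of monotonicity, and each of them contains one element of each block. Take two blocks with adjacent values of $c$. In each interval their elements are consecutive eigenvalues $(y\pm1)^2$ of $A$, and their order is reversed from one interval to the next. The sums of the two blocks thus differ by $\pm4\sum_{l=1}^k(-1)^ly_l$, where $0<y_1<\dots<y_k$. This is not zero, although $\sigma_1$ is the same for both blocks.
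\end{proof}

\subsection{A $p$-adic branch point.}
Let $\CL$ be the set of the $2d-3$ integers strictly between $x_-$ and $x_+$.

\begin{lem}\label{padic}
Let $p>d$ be a prime, $p\ge5$.
\begin{enumerate}
\item If $p$ divides no element of $\CL$, then $\Delta(p\tau)/\Delta(0)\equiv1\pmod p$.
\item Suppose that $p$ divides exactly one element $L$ of $\CL$. Put $\theta=1$ if $L\equiv x_-\pmod2$, and $\theta=0$ otherwise. If $\theta$ is not a multiple root of $Q$ modulo $p$, then $\Delta$ has a simple root.
\item If in {\rm(2)} we have $L=p$, $\theta=1$ and $p\nmid Q(1)$, then
$$\Delta(p\tau)/\Delta(0)\equiv1+Q(1)\tau^2/64\pmod p.$$
\end{enumerate}
\end{lem}

\begin{proof}
In the denominators of (\ref{entries}), the factors $x_--1$ and $x_++1$ divide $\kappa$. The factors $x_-$ and $x_+$ divide the corresponding numerator $Q(y^2)$. All other factors, apart from $4$, lie in $\CL$. So the entries of $K$ are $p$-integral, except possibly $a_x$ with $L=x\pm1$ and $b_y$ with $L\in\{y,y\pm1\}$. Also $|x-x'|/2<p$, so two diagonal entries $x^2,x'^2$ are congruent modulo $p$ only if $\{x,x'\}=\{L+s,L-s\}$. This proves (1). In (2), the integers $s$ are odd if $\theta=0$ and even if $\theta=1$.

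\emph{Reduction to blocks.} Work over $\BC_p$ and put $t=\rho\tau$, where
$$|\rho|=\frac{|L|^2}{\max(|\kappa|,|L|)}\ \ \text{if }\theta=0,\qquad
|\rho|^2=\frac{|L|^2}{\max(|Q(1)|,|L|)}\ \ \text{if }\theta=1.$$
We use power series in $\tau$ converging on the closed unit disc, with the Gauss norm. We write $o(c)$ for a series of norm less than $|c|$. In both cases $|\rho|^2\le|L|$. By (\ref{entries}), $\|tK\|\le|L|$ if $\theta=0$, and $\|tK\|\le|L|^{1/2}$ if $\theta=1$.

Each class of congruent diagonal entries gives an invariant submodule for $A+tK$. It is the graph of a map $T$ from the span of the class to the span of the other basis vectors. Indeed, the equation for $T$ is solved by contraction, with
$$T_{x''x'}=tK_{x''x'}/(x'^2-x''^2)+O(\|tK\|^2).$$
On this submodule $A+tK$ has the matrix
\begin{equation}\label{block}
h_{xx'}=A_{xx'}+tK_{xx'}+t^2\sum_{x''}\frac{K_{xx''}K_{x''x'}}{x'^2-x''^2}+o(L),
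\end{equation}
where $x''$ runs outside the class. If $\theta=0$, the term in $t^2$ is itself $o(L)$. Let $\delta_s$ be the discriminant of the block $\{L+s,L-s\}$. Then $\Delta=(u+o(1))\prod_s\delta_s$ for a constant unit $u$.

\emph{The blocks with $s\ge3$.} Their off-diagonal entries are $o(L)$. Up to $o(L)$, the diagonal entries are $x^2+ta_x$ if $\theta=0$. If $\theta=1$, they are
$$x^2+ta_x+t^2q_x,\qquad q_x=\frac{b_{x-1}}{4(x-1)}-\frac{b_{x+1}}{4(x+1)}.$$
This includes $x=x_\pm$, since $Q((x_\pm\pm1)^2)=0$. Both $a_x$ and $q_x$ are even rational functions of $x$. Their denominators are units at $x=L\pm s$, because $s+1\le d<p$, and because $s+2$ is even when $\theta=1$. So their values at $L+s$ and $L-s$ are congruent modulo $L$. We get
$$\delta_s=16s^2L^2+o(L^2).$$
In particular $\delta_s$ has no zeros in the disc.

\emph{The block with $s=1$.} Here $\theta=0$, and (\ref{entries}), (\ref{block}) give
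$$\delta_1=\Bigl(4L+\frac{\kappa t}L\Bigr)^2-\frac{Q(L^2)t^2}{L^2}+o(L^2)=16L^2+8\kappa t-Q'(0)t^2+o(L^2).$$
If $|\kappa|\ge|L|$, the linear term has norm $|L|^2$. Otherwise $|\rho|=|L|$ and $p\mid Q(0)$. Then $Q'(0)$ is a unit, and the quadratic term has norm $|L|^2$.

\emph{The block with $s=2$.} Here $\theta=1$. Put $b_\pm=b_{L\pm1}$. Then
$$b_\pm=\pm\frac{\beta(\pm L)}{8L},\qquad \beta(h)=\frac{2Q((1+h)^2)}{(1+h)^2(2+h)}\in\mathbb Z_p[[h]].$$
We have $\beta(0)=Q(1)$ and $\beta'(0)=2Q'(1)-\frac52Q(1)$. The contributions of $a_{L\pm2}$ and $b_{L\pm3}$ to the difference of the diagonal entries are $o(L)$, by evenness as above. Hence
\begin{align*}
\delta_2&=\Bigl(8L+\frac{t^2}4(b_+-b_-)\Bigr)^2+\frac{t^4}4b_+b_-+o(L^2)\\
&=64L^2+Q(1)t^2+\frac{\beta'(0)^2}{256}t^4+o(L^2).
\end{align*}
If $|Q(1)|\ge|L|$, the quadratic term has norm $|L|^2$. Otherwise $|\rho|^2=|L|$ and $\beta'(0)$ is a unit, so the quartic term has norm $|L|^2$. Taking $\rho=L=p$ proves (3).

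In every case the innermost $\delta_s/L^2$ has nonconstant reduction, so it has a zero $t_0$ in the disc. The matrix $A+t_0K$ then has exactly $d-1$ distinct eigenvalues. The number $t_0$ is algebraic, and by Proposition~\ref{smooth} it is a simple root of $\Delta$.
\end{proof}

\subsection{Choice of the prime.}
Let $P(x,k)$ be the largest prime factor of $x(x+1)\cdots(x+k-1)$. We use two results.
\begin{itemize}
\item (St\o rmer, Lehmer \cite{Le}.) $P(x,2)\ge5$ for $x>8$, $P(x,2)\ge7$ for $x>80$, and $P(x,3)\ge11$ for $x>48$.
\item (Nair and Shorey \cite{NS}.) $P(x,k)>4.42k$ if $k\ge4$, $x>100$, and all of $x,\dots,x+k-1$ are composite.
\end{itemize}

\begin{prop}\label{simple}
For all weights with $d\ge2$, the discriminant $\Delta$ has a simple root. The Galois group is $S_d$.
\end{prop}

\begin{proof}
A primitive group containing a transposition is symmetric, so the second claim follows from the first.

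If $d\le3$, then $\Delta$ is not a square. Otherwise $\Delta/\Delta(0)$ would be the square of a real polynomial of odd degree, and would have a real root. The roots of $\Delta$ have multiplicity at most $2$, so one of them is simple.

Let $d\ge4$ and put $\sigma=\frac12\sum e_i$. Then $d$ is the least of the eight numbers $e_i$, $\sigma-e_i$. The matrices $A$ and $K$ are unchanged by the permutations $(12)(34)$ and $(13)(24)$, and by the Regge symmetry $e_i\mapsto\sigma-e_i$. So we may assume that
$$(e_1,e_2,e_3,e_4)=(d,L_1,L_2,L_3),\qquad L_i\ge d,\quad \sigma-L_i\ge d.$$
Then $\CL=\{L:|L-L_1|\le d-2\}$. Permuting the $L_i$ only relabels the marked points. We start with $L_1$ the largest.

In Lemma~\ref{padic}(2) we have $\theta\equiv L+L_1+d\pmod2$. The numbers $L_1\pm d\pm\theta-L$ are even, nonzero, and at most $2d-2$ in absolute value. So the roots $(L_1\pm d)^2$ of $Q$ are not congruent to $\theta$ modulo $p$. The other two roots are $(L_2\pm L_3)^2$. Thus the condition on $Q$ fails only if, up to exchanging $L_2$ and $L_3$,
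\begin{equation}\label{bad}
L_2\equiv0,\qquad L_3\equiv\pm\theta\pmod p.
\end{equation}

\emph{Case 1: $\CL$ contains a prime.} Let $p$ be the largest one. By Bertrand's postulate, $2p>L_1+d-2$ and $p>d$. So $L=p$ is the only multiple of $p$ in $\CL$. If (\ref{bad}) holds, then $L_2=p$ and $L_3=p\pm\theta$, since $4\le L_2,L_3\le2p-3$. As $\sum e_i$ is even, we get $L_1+d\equiv\theta\pmod2$. This contradicts $\theta\equiv p+L_1+d\pmod 2$. So the lemma applies.

\emph{Case 2: all elements of $\CL$ are composite.} Then $L_1\ge26$ for $d=4$, $L_1\ge93$ for $d\ge5$, and $L_1>113$ for $d\ge7$. Apply the results above to $P(L_1+1,2)$ if $d=4$, and to $P(L_1+2,d-3)$ if $d\ge5$. We obtain a prime $p\ge2d-3$ dividing some $L_1+j$, where $j\in\{1,2\}$ if $d=4$, and $2\le j\le d-2$ if $d\ge5$. This is the only multiple of $p$ in $\CL$.

If (\ref{bad}) fails, we are done. If it holds, exchange $L_1$ and $L_2$. The new set $\CL$ contains exactly one multiple of $p$, its center, and the new $\theta$ is congruent to $d$ modulo $2$. The condition on $Q$ can now fail only if the original $L_1$ is congruent to $0$ or $\pm\theta$ modulo $p$. But it is congruent to $-j$, so this is impossible.
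\end{proof}

\section{Splitting of branch points}\label{s-split}

\subsection{A neighborhood of a boundary divisor.}
In this section $\fg=\fsl_N$, and $W$ is the multiplicity space under consideration. Choose three indices $a,b,c$, and let $I$ be the set of the others, $|I|\ge2$. Put
$$z_a=0,\quad z_b=1,\quad z_c=\infty,\qquad z_i=w+\eps u_i\quad(i\in I),$$
where $u$ is real and generic. At $\eps=0$ we are on $D_I$, and the operators $\eps H_i$, $i\in I$, become the Hamiltonians $H_i^I(u)$ of the bubble. In our applications these separate the Bethe lines $\xi$ of the bubble, including those of different weights. Their joint eigenspaces give a decomposition $W=\bigoplus W_\xi$, with projectors $P_\xi$.

If $\xi$ has weight $\alpha$, then $W_\xi$ is the space of the four-point problem with weight $\alpha$ at $w$. Its Hamiltonian is
$$h(w)=-\Omega_{ab}-\Omega_{aI}/w.$$
Let $F_\xi$ be the set of its Bethe lines at a real base point.

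\begin{lem}\label{split}
Suppose that the following hold whenever $\dim W_\xi\ge2$.
\begin{enumerate}
\item The curve $\det(y-h(w)|_{W_\xi})=0$ is smooth over $w\ne0,1,\infty$.
\item On $W_\xi$ we have $P_\xi\bigl(\sum_{i\in I}u_i\Omega_{ai}\bigr)P_\xi=\zeta_\xi\Omega_{aI}+s_\xi$ for some scalars $\zeta_\xi,s_\xi$.
\end{enumerate}
Let $w_0\ne0,1,\infty$ and $\zeta\in\BC$. Then the Galois group contains an element which acts on $F_\xi$ as a local monodromy around $w_0$ if $\zeta_\xi=\zeta$, and trivially otherwise. The same holds for the joint Galois group of finitely many choices of the weights.
\end{lem}

\begin{proof}
The spectral projectors of a generic combination of the $\eps H_i$, $i\in I$, extend $P_\xi$ to holomorphic projectors $P_\xi(\eps,w)$. These commute with
$$H_a=h(w)+\eps w^{-2}\sum_{i\in I}u_i\Omega_{ai}+O(\eps^2).$$
Use $P_\xi(\eps,w)$ to identify $W_\xi$ with its image. We have $P_\xi P_\xi(\eps,w)P_\xi=P_\xi+O(\eps^2)$, and $h(w)$ commutes with $P_\xi$. So $H_a$ acts on this image as $P_\xi H_aP_\xi+O(\eps^2)$. By (2), up to adding a scalar this is
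$$h(w')+O(\eps^2),\qquad w'=w+\eps\zeta_\xi.$$

Let $y_0$ be a multiple eigenvalue of $h(w_0)$ on $W_\xi$. By (1), the perturbed spectral curve near $(y_0,w_0)$ is a graph $w'=\varphi(y)+O(\eps^2)$, with a holomorphic error term. At its ramification points $\varphi'(y)=O(\eps^2)$. Since $\varphi(y)-w_0=O(\varphi'(y))$ near $y_0$, these points have $w'=w_0+O(\eps^2)$. Hence all the branch points of this summand near $w_0$ lie within $O(\eps^2)$ of $w_0-\eps\zeta_\xi$.

Choose $\eta>0$ less than all the nonzero numbers $|\zeta_\xi-\zeta|$, and then take $\eps\ne0$ small. Let $w$ go around the circle of radius $\eta|\eps|$ centered at $w_0-\eps\zeta$. If $\zeta_\xi\ne\zeta$, this circle encloses no branch point of the summand $\xi$. If $\zeta_\xi=\zeta$, it encloses all those near $w_0$. For that summand it can then be enlarged to a circle of fixed radius, on which we may let $\eps\to0$. The same loop serves for several choices of the weights at once.
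\end{proof}

\section{Proof of the main theorems for $\fsl_2$}\label{s-main}

\subsection{The numbers $\zeta_\xi$.}
Let $\fg=\fsl_2$. Condition (1) of Lemma~\ref{split} is Proposition~\ref{smooth}. If $\dim W_\xi\ge2$, the weight $\alpha$ of $\xi$ is positive, and the adjoint representation occurs once in $\operatorname{End}V_\alpha$. So the action of $\fg$ on the $i$-th factor, compressed to the copy of $V_\alpha$ given by $\xi$, is a multiple of the diagonal action (the Wigner--Eckart theorem). Contracting with the diagonal action determines the multiple. We find that (2) holds with $s_\xi=0$, and that $\zeta_\xi$ is the eigenvalue on $\xi$ of
\begin{equation}\label{zeta}
Z=\sum_{i\in I}u_ig_i,\qquad g_i=\frac{2\Omega_{iI}}{X}=\frac12+\frac{e_i^2-(2C_{I\setminus i}+1)}{2X},\qquad X=\alpha(\alpha+2).
\end{equation}
The line $\xi$ is indeed an eigenline, because $\sum u_i\Omega_{iI}=\sum u_iC_i+\sum u_i^2H_i^I$. For $I=\{i,j\}$ we get
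\begin{equation}\label{zeta2}
\zeta_\xi=\frac{u_i+u_j}2+\frac{e_i^2-e_j^2}{2X}(u_i-u_j).
\end{equation}

Call $\xi$ \emph{isolated} if $\dim W_\xi\ge2$ and no other $\xi'$ with $\dim W_{\xi'}\ge2$ has $\zeta_{\xi'}=\zeta_\xi$. By Proposition~\ref{simple} and Lemma~\ref{split}, if $\xi$ is isolated then the Galois group contains a transposition of two elements of $F_\xi$.

\begin{lem}\label{separate}
Let $|I|\ge3$ and $m\in I$, and let $\la_i>0$ for $i\ne m$. Assume Theorem~\ref{thmA} for $|I|+1$ marked points. Let $\nu=\la_m$ range over a finite set. Then every $\xi$ with $\nu>0$ and $\dim W_\xi\ge2$ is isolated, even among the lines belonging to all these values of $\nu$.
\end{lem}

\begin{proof}
For $\alpha>0$, let $\chi_{\nu,\alpha}$ be the characteristic polynomial of $Z$ on the singular vectors of weight $\alpha$ in $\bigotimes_{i\in I}V_{\la_i}$. Its coefficients are polynomials in $u$. If $\nu=0$, then $g_m=0$ and they do not involve $u_m$. So it suffices to show that for $\nu>0$ the polynomial $\chi_{\nu,\alpha}$ is irreducible, involves $u_m$, and determines $(\nu,\alpha)$. Note that it determines the spectrum of each $g_i$.

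Suppose its degree is at least $2$. By Lemma~\ref{mult}(1), applied to the point $i$ and the node, each $g_i$ has at least two eigenvalues. So $\chi_{\nu,\alpha}$ involves $u_m$, and $Z$ is not a scalar. By Theorem~\ref{thmA} for the bubble, the eigenvalues of $Z$ are then distinct and are permuted transitively. Hence $\chi_{\nu,\alpha}$ is irreducible. The two largest eigenvalues of $g_i$ have the form
$$\frac12+\frac{e_i^2-(y\mp1)^2}{2X},\qquad y>0.$$
They determine $\gamma=y/X$ and $\sigma=(e_i^2-1-y^2)/X$. For $i\ne m$ the number $e_i>1$ is known, and $X$ is the only positive root of $\gamma^2X^2+\sigma X=e_i^2-1$. This gives $\alpha$. Taking $i=m$ then gives $\nu$.

Suppose the degree is $1$. By \ref{CG}, one of the weights on the bubble is the sum of the others. If it is $\alpha$, then $g_i=\la_i/\alpha$ for all $i$. If it is $\la_j$, then
$$g_j=\frac{\la_j+2}{\alpha+2},\qquad g_i=-\frac{\la_i}{\alpha+2}\quad(i\ne j).$$
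In all cases $g_m\ne0$. The signs of the $g_i$ tell us which case holds. Then any $g_i$ with $i\ne m$ gives $\alpha$, and $g_m$ gives $\nu$.
\end{proof}

\subsection{Cells.}
We prove Theorem~\ref{thmA} by induction on $m$. By Proposition~\ref{simple} we may assume that $m\ge5$, that $d\ge2$, and that all the weights are positive. Write $G$ for the Galois group.

Over $D_{ij}$, call the set of Bethe lines with a given eigenvalue of $C_{ij}$ an \emph{$ij$-cell}. By induction, the monodromy along $D_{ij}$ preserves each $ij$-cell and induces the full symmetric group on it. Call an equivalence relation on the fibers \emph{flat} if it is preserved by parallel transport in $U$.

\begin{lem}\label{cells}
Suppose that, at a point of $D_{12}\cap D_{34}\cap U$, a class of a flat relation contains a $12$-cell and a $34$-cell. Then this class is the whole fiber.
\end{lem}

\begin{proof}
The monodromy along $D_{12}$ preserves the class, since it preserves a cell inside it. So the class is a union of $12$-cells. Likewise it is a union of $34$-cells.

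The cells of weights $\mu\in\la_1\otimes\la_2$ and $\mu'\in\la_3\otimes\la_4$ meet exactly when
$$|\mu-\mu'|\le S,\qquad \mu+\mu'\ge2\la_k-S\quad(k\ge5),$$
where $S=\la_5+\dots+\la_m>0$ and $S\equiv\mu+\mu'\pmod 2$. The set of such pairs is closed under coordinatewise maximum, so it has a largest element. If a pair differs from the largest one in both coordinates, we can raise its smaller coordinate by $2$ and stay in the set. (If $\mu=\mu'$, then $S\ge2$ and either will do.) So any two pairs are joined by steps that change one coordinate. This proves the lemma.
\end{proof}

Write $\beta\sim\beta'$ if the Bethe lines $\beta,\beta'$ are equal or their transposition lies in $G$. This is a flat equivalence relation, and we must show that it has one class. If a cell contains two distinct equivalent elements, then it lies in one class, since the monodromy is doubly transitive on it.

\subsection{The case $m\ge6$.}
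Take an $ij$-cell with at least two elements, and choose $a,b,c\notin\{i,j\}$. Apply Lemma~\ref{mult}(2) to the problem with $m-1$ points which this cell represents. At a real point of $D_{ij}\cap D_I$, the cell then contains a set $F_\xi$ with $|F_\xi|\ge2$. By Lemma~\ref{separate}, such a set contains two distinct equivalent elements at a generic point of $D_I$. By transport, the same holds at every point of $D_I\cap U$. So every cell lies in one class, and Lemma~\ref{cells} gives $G=S_d$.

\subsection{The case $m=5$ with unequal weights.}
Say $\la_3\ne\la_4$. For $I=\{3,4\}$ the sets $F_\xi$ are the $34$-cells. By (\ref{zeta2}), those with at least two elements are isolated. So every $34$-cell lies in one class.

If $\la_1\ne\la_2$, the same is true of the $12$-cells. If $\la_1=\la_2$, there is a $12$-cell with one element. Indeed, the least highest weight in $V_{\la_3}\otimes V_{\la_4}\otimes V_{\la_5}$ is even, so it has multiplicity one. It occurs in $V_{\la_1}\otimes V_{\la_2}$, because $d>0$ and this product contains all even weights up to $2\la_1$. In both cases some class contains a $12$-cell, and hence also a $34$-cell. Lemma~\ref{cells} applies.

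\subsection{The case $m=5$ with equal weights.}
Now all the $e_i$ are equal to an odd number $e\ge3$, and (\ref{zeta2}) separates nothing. The $12$-cells correspond to the four-point problems $(e,e,e,f)$ with $f=1,3,\dots,2e-1$. Their sizes are
$$d_f=\min\bigl(f,(3e-f)/2\bigr).$$
The largest size $e$ occurs only for $f=e$. The group $S_e$ is not a subquotient of a product of smaller symmetric groups. So some nontrivial monodromy along $D_{12}$ is supported on the cell $f=e$. Such elements form a normal subgroup of $S_e$, which contains $A_e$ since $e$ is odd.

The same holds for the largest $34$-cell, and these two cells meet. Apply Lemma~\ref{cells} to the flat relation generated by the supports of the $3$-cycles in $G$. It shows that the $3$-cycles generate a transitive group, so $G\supset A_d$.

It remains to find an odd permutation. It suffices to show that the product $\Pi=\prod_f\Delta_f$ of the discriminants is not a square in $\BC[t]$. If it were, then $\Pi/\Pi(0)=R^2$ with $R\in\mathbb Q[t]$ and $R(0)=1$.

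Suppose that $e\ne3,7$. There is a prime $p$ with
$$e<p<2e-1,\qquad p\equiv-e\pmod4.$$
For $e=5$ take $p=7$. For $e\ge9$ use Breusch's theorem \cite{Br}, with $x=e-1$: if $x\ge7$, there are primes between $x$ and $2x$ in both odd classes modulo $4$.

For the problem $(e,e,e,f)$ we have $x_-=|e-f|+1$ and $x_+=\min(2e,e+f)-1$. The only possible multiple of $p$ in $\CL$ is $p$ itself. It occurs exactly when $f\ge p+3-e$, and then $\theta=1$. For such $f$,
$$Q(1)=(1-4e^2)\bigl(1-(e-f)^2\bigr)\bigl(1-(e+f)^2\bigr)$$
is prime to $p$. Indeed, its linear factors are odd, less than $3p$ in absolute value, and different from $\pm p$. The number of such $f$ is $k=(3e-p-2)/2$, which is odd. By Lemma~\ref{padic}(1) and (3), the reduction of $\Pi(p\tau)/\Pi(0)$ is an even polynomial of degree $2k$ with constant term $1$. The reduction of $R(p\tau)$ would then be an even polynomial of odd degree $k$, which is absurd.

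For $e=7$ we have $\deg\Pi=\sum d_f(d_f-1)=130$. Then $R$ would have odd degree, and hence a real root, which is impossible.

For $e=3$, formula (\ref{entries}) gives $\Delta_1=1$ and $\Delta_5=256(1+3t^2)$. For $f=3$ the characteristic polynomial is
$$(E-1)(E-9)(E-25)-t^2(448E-8640).$$
At $t^2=-1/3$ it equals $(E-35/3)^3-40960/27$, which has distinct roots. So $\Pi$ has a simple root. This completes the proof of Theorem~\ref{thmA}.\qed

\subsection{Proof of Theorem~\ref{thmB}.}
Consider the weights $\nu$ with $|B_{\ul\la,\nu}|\ge2$. Let $\sgn_\nu$ be the sign of the action of $G_{\ul\la}$ on $B_{\ul\la,\nu}$. It is enough to show that $\prod_{\nu\in S}\sgn_\nu\ne1$ for every nonempty set $S$ of such weights.

To see this, add the weights one at a time. Suppose the group acts on the earlier ones as the full product. The elements acting trivially on them induce a normal subgroup of $\Sym(B_{\ul\la,\nu})$, by Theorem~\ref{thmA}. If this subgroup were proper, it would consist of even permutations. Then $\sgn_\nu$ would factor through the earlier product, and would be a product of the earlier signs.

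If $S$ has one element, the claim follows from Theorem~\ref{thmA}. Otherwise we take $\{a,b,c\}=\{1,2,3\}$ and look for a line $\xi$ which is isolated among those belonging to weights in $S$. Such a line gives an element which is a transposition on one $B_{\ul\la,\nu}$, $\nu\in S$, and is trivial on the others.

If $n\ge5$, choose $\nu>0$ in $S$. Lemma~\ref{mult}(2) gives a line $\xi$ with $\dim W_\xi\ge2$, and it is isolated by Lemma~\ref{separate}.

If $n=4$, then $I=\{4,5\}$, and $\xi$ is determined by the pair $(\nu,\alpha)$. By (\ref{zeta2}), $\zeta_\xi$ is an injective function of
$$g=\frac{(\nu-\la_4)(\nu+\la_4+2)}{\alpha(\alpha+2)}.$$
For each $\nu\in S$ there are weights $\alpha$ with $\dim W_\xi\ge2$. By the proof of Lemma~\ref{mult}(2), the largest is $\min(\nu+\la_4,\alpha_1)$, where $\alpha_1=\la_1+\la_2+\la_3-2$. So for $\nu\ne\la_4$ the least value of $|g|$ is attained at one $\alpha$ only, and it equals
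$$\max\left(\frac{|\nu-\la_4|}{\nu+\la_4},\ \frac{|(\nu+1)^2-(\la_4+1)^2|}{\alpha_1(\alpha_1+2)}\right).$$
On either side of $\la_4$, this increases strictly with $|\nu-\la_4|$, and the sign of $g$ records the side. Choose a side containing elements of $S$. On it take the $\nu\in S$ closest to $\la_4$, with its largest $\alpha$. This line is isolated.\qed

\section{Vector representations of $\fsl_N$}\label{s-vector}

\subsection{Tableaux.}
By Schur--Weyl duality, $W$ is now the Specht module $S^\mu$, and $\Omega_{ij}$ is the transposition $(i\,j)$ up to adding a scalar. In the limit $|z_1|\ll\dots\ll|z_n|$, the operators $z_iH_i$ become the Jucys--Murphy elements $J_i=\sum_{j<i}(j\,i)$. The Bethe lines become the lines of Young's basis. We label them by standard tableaux $T$, and write $T^t$ for the transpose.

Let $\widetilde G_\mu$ be the monodromy group over unordered configurations. It contains $G_\mu$ as a normal subgroup. By \cite{Wh,HKRW} it also contains the image of the full cactus group, which is generated by the Bender--Knuth involutions. For a hook, this image is $S_{n-1}$, acting on the set of entries of the first column other than $1$. For other shapes we use the following result.

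\begin{thm}[{\cite[Theorems A and B]{LR}}]\label{lr}
Let $\mu$ not be a hook. The cactus group is transitive on standard tableaux of shape $\mu$. If $\mu\ne\mu^t$, its image contains the alternating group. If $\mu=\mu^t$, it is transitive on the pairs $(T,T')$ with $T'\ne T,T^t$.
\end{thm}

Hence, for any shape, an invariant equivalence relation with more than one class is either equality or has the classes $\{T,T^t\}$.

\subsection{Pairs of corners.}
Apply Section~\ref{s-split} with $a=n-1$, $b=n$, $c=n+1$ and $I=\{1,\dots,n-2\}$. A line $\xi$ lies in some $S^\alpha$, where $\alpha$ is obtained from $\mu$ by removing two boxes. The space $W_\xi$ has dimension $2$ if both boxes are corners of $\mu$, and dimension $1$ otherwise.

Let the two corners have contents $\gamma>\gamma'$, and call $r=\gamma-\gamma'\ge2$ their \emph{distance}. In Young's orthogonal form, $\Omega_{aI}=\operatorname{diag}(\gamma,\gamma')$ on $W_\xi$. The matrix $\Omega_{ab}$ has diagonal entries $\mp1/r$ and off-diagonal entries $\sqrt{1-r^{-2}}$. The discriminant of $h(w)$ is $(4w^2-4w+r^2)/w^2$. So the spectral curve is smooth, and its two branch points are simple. Different distances give disjoint pairs of branch points.

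Again by Young's form, if $n-1$ occupies the box of content $\gamma$, the compression of $(n-2\ \ n-1)$ to $S^\alpha$ is $(\gamma-J_{n-2})^{-1}$. By conjugation, that of $(i\ \ n-1)$ is $(\gamma-J^{(i)})^{-1}$, where $J^{(i)}=\sum_{j\in I\setminus i}(i\,j)$. The operator in Lemma~\ref{split}(2) is diagonal on $W_\xi$. So that condition holds, with
$$\zeta_\xi=\tr_{S^\alpha}\Bigl(P_\xi\sum_{i\in I}u_i\,\phi(J^{(i)})\Bigr),\qquad\phi(x)=\frac{-1}{(\gamma-x)(\gamma'-x)}.$$
Here $P_\xi$ denotes the projector onto $\xi$ in $S^\alpha$. Call the pair of corners \emph{degenerate} if $\phi$ is constant on the contents of the corners of $\alpha$.

\begin{lem}\label{corners}
\begin{enumerate}
\item For two pairs of corners, the sets of germs $\zeta_\xi(u)$ are equal or disjoint.
\item For a nondegenerate pair, the germs $\zeta_\xi$ are distinct, except that they may coincide in twos if $\mu=\mu^t$ and $\gamma+\gamma'=0$.
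\item Let $\mu$ not be a hook. A degenerate pair consists of the ends of the first row and the first column of $\mu$. In this case one of the following holds.
\begin{itemize}
\item $\alpha=(p^q)$, and the corners of $\mu$ have contents $p,\ p-q,\ -q$.
\item $\alpha=(p^k,k^{q-k})$ with $p,q>k\ge2$, and the corners of $\mu$ have contents $p,\ p-k,\ k-q,\ -q$.
\end{itemize}
\end{enumerate}
\end{lem}

\begin{proof}
The formula for $\zeta_\xi$ is symmetric in $u$, and $\widetilde G_\alpha$ is transitive. So these germs are the branches of one algebraic function on the space of unordered configurations. This gives (1). It also shows that equality of germs is a $\widetilde G_\alpha$-invariant relation.

In the Jucys--Murphy limit, $\zeta_T/u_{n-2}$ tends to $\phi(x)$, where $x$ is the content of the box of $T$ containing $n-2$. So for a nondegenerate pair the relation has more than one class. If the classes are $\{T,T^t\}$, then $\alpha=\alpha^t$ and $\phi(x)=\phi(-x)$ for some $x\ne0$. This forces $\gamma+\gamma'=0$, and then $\mu=\mu^t$. We have proved (2).

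For $x\ne x'$ we have $\phi(x)=\phi(x')$ only if $x+x'=\gamma+\gamma'$. So for a degenerate pair, $\alpha$ is a rectangle, or it has two corners whose contents add up to $\gamma+\gamma'$. In any diagram, the contents of the addable boxes and those of the corners have the same sum. In the second case the third addable box therefore has content $0$, so it is the middle one. This gives (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}(1).}
The shape $(2,2)$ is covered by Theorem~\ref{thmA}. Otherwise $\widetilde G_\mu\supset A_d$ by Theorem~\ref{lr}. Since $G_\mu$ is normal in $\widetilde G_\mu$, it suffices to find an odd element in $G_\mu$.

If $\mu$ is a rectangle, we restrict to the divisor $D_{\{1,\dots,n-1\}}$. This removes the corner and leaves a shape which is neither a hook nor self-conjugate. So assume that $\mu$ has at least two corners.

We claim that some distance $r$ is attained by an odd number of pairs, all nondegenerate. The largest distance is attained only by the extreme pair. If that pair is degenerate, we use Lemma~\ref{corners}(3). In its first case, the other two pairs have distances $q$ and $p$, which differ since $\mu\ne\mu^t$. In its second case there are five other pairs, so one of their distances occurs an odd number of times. This proves the claim.

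By Lemma~\ref{corners}(1) and (2), some value $\zeta$ is taken by an odd number of the lines $\xi$ belonging to distance $r$. Lemma~\ref{split}, applied at a branch point for this distance, gives an odd permutation.\qed

\subsection{Proof of Theorem~\ref{thmC}(2).}
An isomorphism $S^\mu\simeq S^\mu\otimes\sgn$ anticommutes with all the $H_i$. It induces the deck transformation $\iota:T\mapsto T^t$, so $\widetilde G_\mu$ commutes with $\iota$.

We first find an element of $G_\mu$ of the form $(T\,T')(T^t\,T'^t)$ with $T'\ne T,T^t$. If $\mu$ is a square, remove its corner as before. If the extreme pair is nondegenerate, take its distance. Otherwise $p=q$ in Lemma~\ref{corners}(3), and we take the distance $p$ in the first case and $2p-k$ in the second. This distance is attained by exactly two pairs, both nondegenerate and with $\gamma+\gamma'\ne0$.

In all cases, Lemmas~\ref{corners} and~\ref{split} give a product of one or two disjoint transpositions $(T\,T')$. In each of them $T$ and $T'$ agree on the entries $1,\dots,n-2$, so $T'\ne T^t$. As the product commutes with $\iota$, it has the required form. By Theorem~\ref{lr} and normality, $G_\mu$ contains all elements of this form. They generate the Weyl group of type $D_{d/2}$.

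It remains to show that $G_\mu$ contains no odd permutation. We use the Lagrangian involution of Hein, Sottile and Zelenko \cite{HSZ}. The covering does not depend on $N$, so take $N\ge n$. By Theorem~\ref{mtv}, the Bethe lines form the fibers of the Wronski map on an $n$-dimensional Schubert cell in $\operatorname{Gr}(N,2N)$. This map is finite. The Lagrangian involution preserves the cell and the Wronskian. Its fixed locus is a Lagrangian Schubert cell of dimension $(n+\ell)/2$, where $\ell$ is the number of diagonal boxes of $\mu$. For our shapes this dimension is at most $n-2$. By Theorem~\ref{lr}, $\iota$ is the only nontrivial deck transformation, so it is this involution.

The space $\Mb{n+1}$ is simply connected, and $U$ meets every boundary divisor. Hence $G_\mu$ is generated by local monodromies around divisors in $M_{0,n+1}$. An odd permutation commuting with $\iota$ has a cycle preserved by $\iota$. If it were such a local monodromy, that cycle would give a fixed point of $\iota$ over a generic point of the divisor. The fixed locus has codimension at least $2$, so this cannot happen.\qed

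\subsection{Proof of Theorem~\ref{thmC}(3).}
We have $S^{(n-k,1^k)}=\Lambda^kS^{(n-1,1)}$. The operator $(i\,j)-1$ has rank one on $S^{(n-1,1)}$, so it acts on the exterior power as the induced derivation. The Bethe lines are therefore the products of $k$ distinct Bethe lines of $S^{(n-1,1)}$. The Galois group of the latter is $S_{n-1}$ by Theorem~\ref{thmA}.\qed

\section{Discussion}\label{s-disc}

\subsection{Three tensor factors.}\label{three}
For $\fsl_2$ and $n=3$, the group $G_{\ul\la}$ maps onto each $\Sym(B_{\ul\la,\nu})$, but it can be smaller than their product. Take $\ul\la=(3,3,3)$. For $\nu=1$ and $\nu=7$ we have $d=2$, and (\ref{entries}) gives the discriminants $256(1+3t^2)$ and $576(1+3t^2)$. So these two double coverings are isomorphic. We have not determined all such relations between different weights $\nu$ for $n=3$.

\subsection{Higher rank.}
Theorem~\ref{thmC} shows that Theorem~\ref{thmA} does not extend literally to $\fsl_N$. The Galois group for arbitrary weights in higher rank remains unknown. Two steps of our argument would need replacements. We have no analog of Proposition~\ref{smooth} for general four-point problems. Also, the adjoint representation can occur several times in $\operatorname{End}V_\alpha$, so condition (2) of Lemma~\ref{split} is no longer automatic.

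\end{document}
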